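\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\it #2}}

\begin{document}
\title[Prescribed losses and recoveries]{Prescribed losses and recoveries of boundary conditions for the viscous Hamilton-Jacobi equation in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

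\begin{abstract}
For $p>2$, the viscosity solution of $u_t-\Delta u=|\nabla u|^p$ with zero Dirichlet data can lose and recover its boundary conditions several times. The exact succession of these events could so far be prescribed only in one dimension or under radial symmetry. We show that every finite succession occurs in every smooth bounded domain, in every dimension. One can also prescribe the singular point, the rate of each transition and, up to a small common factor, the transition times.

We then ask whether the number of transitions is finite, as it is in one dimension. It is finite for almost every multiple of any initial data. On the other hand, for $n\ge2$ and every $k$, each smooth domain has arbitrarily small $C^k$ perturbations in which some solution loses and recovers its boundary conditions infinitely many times.
\end{abstract}
\maketitle

\section{Introduction and main results}

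\subsection{Problem}
Let $p>2$ and let $\Omega\subset\R^n$ be a bounded domain, of class $C^\infty$ unless otherwise stated. We study
\be\label{vhj}
\begin{cases}
u_t-\Delta u=|\nabla u|^p,& x\in\Omega,\ t>0,\\
u=0,& x\in\partial\Omega,\ t>0,\\
u(x,0)=\phi(x),& x\in\Omega,
\end{cases}
\ee
with $\phi\in X:=\{\phi\in C^1(\overline\Omega);\ \phi\ge0,\ \phi=0\text{ on }\partial\Omega\}$. There is a unique global viscosity solution $u\in C(\overline\Omega\times[0,\infty))\cap C^{2,1}(\Omega\times(0,\infty))$ \cite{BDL}. It is classical up to a time $T(\phi)\le\infty$, at which, if this time is finite, gradient blow-up (GBU) occurs on the boundary. Later $u$ may be positive somewhere on $\partial\Omega$ \cite{PS1,QR}, which is called loss of boundary conditions (LBC). For large times $u$ is classical again \cite{PZ}.

Let $\delta$ be the distance to the boundary. A point $(x,t)\in\partial\Omega\times(0,\infty)$ is \emph{regular} if $u\le C\delta$ near it, and \emph{singular} otherwise. Near a regular point $u$ is classical up to the boundary (see Section~\ref{sec2}). A time $t>0$ is
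\begin{itemize}
\item of \emph{type C} if all points of $\partial\Omega\times\{t\}$ are regular;
\item of \emph{type L} if $\max_{\partial\Omega}u(\cdot,t)>0$;
\item a \emph{transition time} in the remaining case.
\end{itemize}
We write $\cT$ for the set of transition times. The times of type C and those of type L form disjoint open sets, so the type is constant on each component of $(0,\infty)\setminus\cT$.

The closest earlier work is by Mizoguchi and Souplet. For general $\Omega$, they found solutions with \emph{at least} $m$ losses and recoveries, possibly preceded by one GBU without LBC \cite[Theorems 1.1, 1.2]{MS1}. For $n=1$ and for radial solutions they proved that $\cT$ is finite and that every finite sequence of types occurs \cite[Theorems 1.3, 1.4]{MS1}. This includes the passages from C to C (GBU without LBC) and from L to L (bouncing). In the same setting they classified the rates of GBU and of recovery in \cite{MS2}. Without radial symmetry, single-point GBU has been obtained under geometric assumptions \cite{LS,Es}, and GBU rates for time-increasing solutions with $p\le3$ \cite{AS}.

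\subsection{Prescribed transitions in general domains}
Our main result removes the restrictions on dimension and symmetry from \cite[Theorem 1.4]{MS1}.

\begin{theorem}\label{thm1}
Let $p>2$, $n\ge1$, let $\Omega\subset\R^n$ be any smooth bounded domain and let $x_0\in\partial\Omega$. Let $0<s_1<\dots<s_\ell$, and let $\mathsf T_0,\dots,\mathsf T_\ell\in\{C,L\}$ with $\mathsf T_0=\mathsf T_\ell=C$. Let $m_1,\dots,m_\ell$ be positive integers such that $m_i$ is odd exactly when $\mathsf T_{i-1}\ne\mathsf T_i$.

For every small enough $\lambda>0$ there is $\phi\in C_c^\infty(\Omega)$, $\phi\ge0$, such that the following holds with $t_i=\lambda^2s_i$, $t_0=0$ and $t_{\ell+1}=\infty$.

(i) $\cT=\{t_1,\dots,t_\ell\}$, and $(t_i,t_{i+1})$ is of type $\mathsf T_i$ for $0\le i\le\ell$. On the intervals of type L we have $u(x_0,t)>0$.

(ii) At each time $t_1,\dots,t_\ell$, the only singular point is $x_0$.

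(iii) There are constants $c_i>0$ such that, as $t\to t_i$ from either side,
\begin{align*}
\max_{\partial\Omega}u(\cdot,t)&\sim c_i|t-t_i|^{m_i}&&\text{if that side is of type L,}\\
\max_{\partial\Omega}|\nabla u(\cdot,t)|&\sim\bigl((p-2)c_i|t-t_i|^{m_i}\bigr)^{-1/(p-2)}&&\text{if that side is of type C.}
\end{align*}
\end{theorem}

\begin{remark}
{\bf (Times and rates)} The prescription of the times, and of all the orders $m_i$ at once, appears to be new even for $n=1$. As $t\uparrow t_1=T(\phi)$, the maximum principle for $\nabla u$ turns (iii) into $\|\nabla u(t)\|_\infty\sim c\,(t_1-t)^{-m_1/(p-2)}$. So each GBU rate in the one-dimensional classification of \cite{MS2} occurs in every domain, at a single arbitrary point, for all $p>2$.
\end{remark}

\subsection{The number of transitions}
The finiteness theorem \cite[Theorem 1.3]{MS1} extends to all domains for almost every amplitude.

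\begin{theorem}\label{thm2}
Let $p>2$, let $\Omega$ be any smooth bounded domain and let $\phi\in X$. For almost every $\mu>0$, the solution with initial data $\mu\phi$ has finitely many transition times, and the type changes at each of them.
\end{theorem}

Thus bouncing and GBU without LBC occur only for a null set of amplitudes. The next result shows that, for $n\ge2$, finiteness can fail, however large the finite regularity of the boundary.

\begin{theorem}\label{thm3}
Let $p>2$, $n\ge2$, $k\ge4$, let $\Omega$ be any smooth bounded domain and let $x_0\in\partial\Omega$. There are $C^k$ domains $\Omega'$, arbitrarily $C^k$-close to $\Omega$ and with $\partial\Omega'\setminus\{x_0\}$ smooth, that have the following property. For some $\phi\in C_c^\infty(\Omega')$, $\phi\ge0$, we have $T(\phi)<\infty$, and there are times $\tau_j\downarrow T(\phi)$ which are alternately of type L and of type C.
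\end{theorem}

These solutions lose and recover their boundary conditions infinitely often. After the first GBU there is neither an interval of LBC nor an interval of regularity starting at $T(\phi)$.

\begin{remark}
{\bf (What is left open)} Our domains $\Omega'$ are not $C^\infty$ at $x_0$. We do not know whether $\cT$ can be infinite in a $C^\infty$ domain, nor whether it can contain an interval.
\end{remark}

\subsection{Ideas of proofs}
(i) The exact results of \cite{MS1,MS2} rest on the zero number, which is not available here. We instead encode the state of a boundary point in one signed quantity $A(x,t)$, positive in case of LBC and negative at regular points. For a solution close to the singular steady state $U$, barriers show that $A$ is close to the trace of a solution of the linearized equation. This is a heat equation with a Bessel operator in the normal variable, and any polynomial is the trace of one of its solutions. Closeness determines the sign of $A$ except near the zeros of the polynomial. There we repeat the approximation at all small scales, and cancel the accumulated errors by adjusting finitely many parameters in the initial data.

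Several ingredients are borrowed. Linearization around the singular steady state with a topological choice of parameters goes back to Herrero and Vel\'azquez \cite{HV}, and was carried out for \eqref{vhj} with $n=1$ in \cite{MS2}. The iteration over scales follows Caffarelli \cite{Ca}, and our truncation of the increments is of Lyapunov-Perron type. Barriers of the form $(1\pm\eta)U$ are in the spirit of \cite{LL}. The defining function of Lemma~\ref{lemd} imitates \cite{Fe}.

(ii) For Theorem~\ref{thm2} we show that the smallest amplitude producing LBC at time $t$ is a Lipschitz function of $t$, and that every smaller amplitude gives a time of type C. This is a time-by-time version of the threshold property in \cite{PS1,FPS}.

(iii) For Theorem~\ref{thm3} we use a nonpositive polynomial whose leading part vanishes on a paraboloid. The sign of $A$ there is decided by a log-periodic corrugation of the boundary. Its effect is computed by means of the extension problem of \cite{CS}.

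\section{Preliminary results I: comparison and boundary layer}\label{sec2}

Put
\[
\beta=\frac1{p-1},\qquad\alpha=1-\beta,\qquad b=1+\beta,\qquad\sigma=\frac\beta{10},\qquad\omega=\frac{\alpha\sigma}2,
\]
and $\cP v=v_t-\Delta v-|\nabla v|^p$, $a_\pm=\max(\pm a,0)$. The function $U(s)=\alpha^{-1}\beta^\beta s^\alpha$ satisfies
\be\label{Uid}
U''=-(U')^p,\qquad (U')^{p-1}=\beta/s,\qquad U=(U')^{2-p}/(p-2).
\ee
In Sections \ref{sec2}--\ref{sec4}, $u$ solves \eqref{vhj} in a bounded $C^4$ domain $D$. We use three known facts. For the first two see \cite[Section 2]{MS1}. The third is the rescaled local Bernstein estimate of \cite{SZ}; a sharper form is \cite[Theorem 8]{ChS}.
\begin{itemize}
\item[(P1)] We have $u\ge0$, and $\sup_Du(\cdot,t)$ is nonincreasing. Two solutions satisfy $\|u-\tilde u\|_\infty\le\|\phi-\tilde\phi\|_\infty$.
\item[(P2)] Let $O\subset D$ be open, $Q=O\times(t_1,t_2]$, and let $\overline u\in C^{2,1}(Q)\cap C(\overline Q)$ satisfy $\cP\overline u\ge0$. If $\overline u\ge0$ on the lateral boundary lying in $\partial D$, and $\overline u\ge u$ on the rest of the parabolic boundary, then $\overline u\ge u$ in $Q$.
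\item[(P3)] If $B_r(x)\subset D$ and $u\le Kr^\alpha$ in $B_r(x)\times(t-r^2,t]$, then $|\nabla u(x,t)|\le C(n,p,K)r^{-\beta}$.
\end{itemize}
Near a regular point, (P3) shows that $u$ solves a linear equation with drift $O(1/\delta)$. Since $u\le C\delta$, interior estimates bound $\nabla u$. Boundary estimates then show that $u$ is classical up to $\partial D$ there.

For $x\in\partial D$, with inner normal $\mathbf n$, we define
\[
A(x,t)=\begin{cases}u(x,t)&\text{if }u(x,t)>0,\\[1mm]
-\dfrac1{p-2}\Bigl(\displaystyle\limsup_{s\downarrow0}\frac{u(x+s\mathbf n,t)}s\Bigr)^{2-p}\in[-\infty,0]&\text{if }u(x,t)=0.\end{cases}
\]
At a regular point, $A=-|\nabla u|^{2-p}/(p-2)<0$. If $A=0$, then $u=0$ and the point is singular.

We write $D=\{d>0\}$ with $d\in C^2(\R^n)$ and $\nabla d\neq0$ on $\partial D$, and set
\[
w=u-U(d),\qquad\cE[d]=|\nabla d|^p-|\nabla d|^2+(p-1)d\,\Delta d.
\]
For constants $k,\eta$ and $s=d+k>0$, \eqref{Uid} gives
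\be\label{PU}
\cP\bigl((1+\eta)U(s)\bigr)=U'(s)^p\Bigl\{\bigl(1+\eta-(1+\eta)^p\bigr)|\nabla d|^p-(1+\eta)\bigl(\cE[d]+(p-1)k\Delta d\bigr)\Bigr\}.
\ee
By \emph{rescaling by $r$} we mean passing to $r^{-\alpha}u(rx,r^2t)$ and $d_r(x)=r^{-1}d(rx)$, possibly after a translation. This preserves the equation and the values of $\cE$, and multiplies $w$ and $A$ by $r^{-\alpha}$.

\begin{lem}\label{lemd}
For each smooth bounded $\Omega$ and each $N\ge1$, there is $d\in C^\infty(\R^n)$ such that $\Omega=\{d>0\}$, $|\nabla d|=1$ on $\partial\Omega$, and $\cE[d]=O(|d|^N)$ near $\partial\Omega$.
\end{lem}

\begin{proof}
Near $\partial\Omega$, the signed distance works for $N=1$. Suppose $\cE[d]=fd^j$ with $f$ smooth and $j\ge1$. Since $|\nabla d|=1+O(d)$,
\[
\cE[d+cfd^{j+1}]=\bigl\{1+c(j+1)\bigl(p-2+(p-1)j\bigr)\bigr\}fd^j+O(d^{j+1}),
\]
and we choose $c$ to cancel the braces. After $N-1$ steps, we extend $d$ away from $\partial\Omega$ with the correct sign.
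\end{proof}

Subsolutions that are positive on $\partial D$ will be shifted inwards.

\begin{lem}\label{lemshift}
Let $O\subset D$ be open and $\kappa>0$, with $\nabla d\ne0$ on $O\cap\{d=\kappa\}$. Put $Q=(O\cap\{d>\kappa\})\times(t_1,t_2]$. Let $\underline u\in C^{2,1}(Q)\cap C(\overline Q)$ satisfy $\cP\underline u<0$, and suppose that near $\{d=\kappa\}$ it equals $aU(d-\kappa)$ plus a Lipschitz function, with $a>0$. If $\underline u\le u$ on the parabolic boundary of $Q$, except possibly on $(O\cap\{d=\kappa\})\times(t_1,t_2]$, then $\underline u\le u$ in $Q$.
\end{lem}

\begin{proof}
A negative minimum of $u-\underline u$ is not attained in $Q$, because $\cP\underline u<0=\cP u$. It is not attained on the excepted set either. Indeed $u$ is $C^1$ in $x$ there and $U'(0)=\infty$, so $u-\underline u$ decreases in the direction of $\nabla d$.
\end{proof}

The next lemma says that $A$ can be read off from $w$ at the top of a thin layer.

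\begin{lem}\label{lemlayer}
Given $K\ge1$, there are $C,\nu_0>0$, depending only on $n,p,K$, with the following property. Let $0<M\le\nu\le\nu_0$, $\rho=\nu^{\sigma/2}$ and $|m|\le KM$. Let $0\le d(\bar x)\le\rho^2$, $\bar t\ge\rho^2$, and
\[
\cQ=\{x\in D;\ |x-\bar x|<\rho,\ d(x)<\rho^2\}\times(\bar t-\rho^2,\bar t\,].
\]
Assume that
\be\label{geo}
\tfrac12\le|\nabla d|\le2,\qquad|D^2d|\le1,\qquad|\cE[d]|\le M\quad\text{in }\cQ,
\ee
and put $\overline m=m+CM\nu^\omega$, $\underline m=m-CM\nu^\omega$.

(i) Suppose $w\le KM$ in $\cQ$ and $w\le m$ on $\overline\cQ\cap\{d=\rho^2\}$. Then $w(\bar x,\bar t)\le\overline m_+$, and $A(\bar x,\bar t)\le\overline m$ if $\bar x\in\partial D$. If $\overline m<0$, then
\[
u(\bar x,\bar t)\le\bigl((p-2)|\overline m|\bigr)^{-1/(p-2)}d(\bar x).
\]
The same holds for $0<\bar t<\rho^2$, with $\cQ$ cut off at $t=0$, if $\phi\le(U(d)+m)_+$ on its base.

(ii) Suppose $w\ge-KM$ in $\cQ$ and $w\ge m$ on $\overline\cQ\cap\{d=\rho^2\}$. Then $w(\bar x,\bar t)\ge\underline m$, and $A(\bar x,\bar t)\ge\underline m$ if $\bar x\in\partial D$.
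\end{lem}

\begin{proof}
Rescale by $\rho$, keeping the notation. Then $\cQ$ has radius and duration $1$ and thickness $h=\rho$. The bound $KM$ becomes $M_1=KM\rho^{-\alpha}$, and $M_1\le h^{p-2}$ if $\nu_0$ is small. We take $\overline m=m+C_0M_1h^\alpha$ and $\underline m=m-C_0M_1h^\alpha$, which has the stated form in the original variables. Let
\[
\Phi=3M_1\bigl(|x-\bar x|^2+\bar t-t\bigr),\qquad\eta=C_1M_1.
\]
We fix $C_1$ large, then $C_0$ large, then $\nu_0$ small. In particular $|\overline m|,|\underline m|\le2M_1$ and $\eta U(h)\le M_1$. If $k\ge0$ and $U(k)\le2M_1$, then $k\le CM_1^{1/\alpha}$, and therefore
\be\label{kbound}
k\le\min(M_1,h),\qquad kU'(h)\le CM_1h^\alpha.
\ee
For $|k|\le\min(M_1,h)$ and $s=d+k>0$ we have $U'(s)\ge1$. So \eqref{PU} and \eqref{geo} give
\[
\pm\cP\bigl((1\mp\eta)U(s)\pm\Phi\bigr)\ge U'(s)^p(c\eta-CM_1)>0,
\]
with $c,C$ depending only on $n,p$. On $\partial D$, \eqref{geo} gives $|\nabla d|=1+O(M_1)$. Hence $(1-\eta)|\nabla d|\le1\le(1+\eta)|\nabla d|$ there.

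(i) Define $k\ge0$ by $U(k)=\overline m_-$, and let
\[
\overline u=(1-\eta)\bigl[U(d+k)-U(k)\bigr]+\overline m_++\Phi\ \ge0.
\]
Since $U(d)-U(k)\le U(d+k)-U(k)\le U(d)$, we have
\[
\overline u\ge U(d)+\overline m-\eta U(h)+\Phi\ge U(d)+m+\Phi.
\]
Thus $\overline u\ge u$ on $\{d=h\}$. The same is true where $|x-\bar x|=1$ or $t=\bar t-1$, because $\Phi\ge3M_1$ there. It is also true at $t=0$ in the cut-off case. By (P2), $u\le\overline u$.

Evaluating at $(\bar x,\bar t)$, where $\Phi=0$, gives the bounds on $w$ and $u$. If $\bar x\in\partial D$ and $\overline m<0$, the normal slope of $u$ is at most $U'(k)$, so $A\le-U(k)=\overline m$ by \eqref{Uid}. If $\overline m\ge0$, then $A\le u\le\overline m$.

(ii) Define $k\ge0$ by $U(k)=\underline m_-$, and let
\[
\underline u=(1+\eta)\bigl[U(d+k)-U(k)\bigr]+\underline m_+-\Phi.
\]
On $\{d=h\}$, \eqref{kbound} gives
\[
\underline u\le U(h)+kU'(h)+\eta U(h)+\underline m\le U(h)+m\le u.
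\]
Where $|x-\bar x|=1$ or $t=\bar t-1$, we have $\underline u\le U(d)+2M_1-3M_1\le u$.

If $\underline m\le0$, then $\underline u\le0$ on $\partial D$, and the usual comparison principle gives $\underline u\le u$. If $\underline m>0$, then $k=0$. We replace $U(d)$ by $U(d-\kappa)$, apply Lemma~\ref{lemshift} and let $\kappa\to0$, with the same conclusion.

Hence $w(\bar x,\bar t)\ge\underline m$. If $\bar x\in\partial D$ and $u(\bar x,\bar t)=0$, then $\underline m\le0$ and the normal slope of $u$ is at least $U'(k)$. So $A\ge\underline m$ in all cases.
\end{proof}

\begin{cor}\label{corlayer}
Let $0<M\le\nu\le\nu_0(K)$. Let $Y(x,t)$ have supremum norm and Lipschitz constant at most $KM$. Suppose that, within distance $2\nu^{\sigma/2}$ of a set $S$, we have \eqref{geo} and $|w|\le KM$ for $0\le d\le\nu^\sigma$, and $|w-Y|\le KM\nu^\sigma$ for $d=\nu^\sigma$. Then on $S$, for $t\ge\nu^\sigma$,
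\[
|w|\le|Y|+CM\nu^\omega\ \text{ if }0\le d\le\nu^\sigma,\qquad|A-Y|\le CM\nu^\omega\ \text{ if }d=0,
\]
and the boundary points with $Y+CM\nu^\omega<0$ are regular. The upper bound on $A$ and the regularity need only the upper bounds on $w$. They hold for all $t>0$ if moreover $\phi\le(U(d)+Y(\cdot,0))_+$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemlayer} with $m=Y(\bar x,\bar t)\pm3KM\rho$ and $2K$ in place of $K$. For regularity, apply the last inequality in (i) at all nearby $(\bar x,\bar t)$.
\end{proof}

\section{Preliminary results II: the linearized problem}

Write $x=(z,y)\in\R^{n-1}\times\R$, with $z$ absent if $n=1$. Put $Q_r=B_r\times(-r^2,r^2)$ and $Q_r^+=Q_r\cap\{y>0\}$. The linearization of $\cP$ at $U(y)$ is
\[
L=\partial_t-\Delta-\frac by\,\partial_y.
\]
We call $V$ \emph{$L$-caloric} if it is smooth, even in $y$, and $LV=0$. Its \emph{trace} is $V(z,0,t)$. A polynomial $g(z,t)$ is the trace of the $L$-caloric polynomial
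\be\label{ext}
\mathcal Xg=\sum_{j\ge0}a_jy^{2j}(\partial_t-\Delta_z)^jg,\qquad a_0=1,\quad a_{j+1}=\frac{a_j}{(2j+2)(2j+1+b)}.
\ee
Degrees and orders are parabolic, so $t$ counts twice. The map $\mathcal X$ preserves homogeneity. At a point of $\{y=0\}$, the Taylor polynomial of degree $\gamma$ of an $L$-caloric function is the image under $\mathcal X$ of that of its trace.

With respect to the measure $y^b\,dx$ on $\{y>0\}$, the fundamental solution of $L$ is the product of the Gaussian and Bessel kernels \cite[Chapter XI]{RY}:
\[
\Gamma(x,x',t)=c\,t^{-\frac{n+b}2}\int_{-1}^1\exp\Bigl(-\frac{|z-z'|^2+y^2+y'^2-2syy'}{4t}\Bigr)(1-s^2)^{\frac b2-1}ds.
\]
It is positive, even in $y$ and of mass one. For $y,y'\ge0$ it obeys Gaussian bounds and, extended by zero to $t\le0$, it is smooth away from $\{x=x',\,t=0\}$. Let $\mathcal V$ be the space of solutions that it generates from initial data in $C_c^\infty(\R^n)$, even in $y$. These solutions are $L$-caloric up to $t=0$ and tend to $0$ as $|x|+t\to\infty$. With their derivatives, they decay rapidly in $x$, uniformly for bounded $t$.

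\begin{lem}\label{lemT}
There is a linear map $T$ from $L^1(Q_{1/2}^+)$ to the $L$-caloric functions on $Q_{1/4}$ such that:

(a) $\|Tf\|_{C^j(Q_{1/4})}\le C_j\|f\|_{L^1}$ for every $j$;

(b) $TV=V$ if $V$ is bounded and $L$-caloric in $Q_{1/2}$;

(c) if $f\in C^{2,1}(Q^+_{1/2})$ is bounded, vanishes for $y\le h$, and $|Lf|\le N_1h^{-2}\mathbf 1_{\{y\le2h\}}+N_2$, then
\[
|f-Tf|\le C\bigl(N_1(h/y)^\beta+N_2\bigr)\quad\text{in }Q_{1/4}\cap\{y\ge2h\}.
\]
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(Q_{1/2})$, even in $y$, with $0\le\psi\le1$ and $\psi=1$ on $Q_{1/3}$. Let $\Gamma*$ denote the Duhamel integral, and put
\[
Tf=\Gamma*\bigl(fL\psi-2\nabla\psi\cdot\nabla f\bigr).
\]
An integration by parts removes the derivative from $f$. The resulting kernel is supported in $(x',t')\notin Q_{1/3}$, so it is smooth for $(x,t)\in\overline Q_{1/4}$. This defines $T$ on $L^1$ and gives (a).

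For $f$ as in (b) or (c), we have $\psi f=\Gamma*L(\psi f)$. Hence $f-Tf=\Gamma*(\psi Lf)$ in $Q_{1/4}^+$, which gives (b). For (c), note that
\[
Z(y)=h^{-2}\int_y^\infty s^{-b}\int_0^{\min(s,2h)}\tau^b\,d\tau\,ds
\]
is a bounded positive solution of $LZ=h^{-2}\mathbf 1_{\{y\le2h\}}$, and that $Z=C(h/y)^\beta$ for $y\ge2h$.
\end{proof}

We now approximate $w$ at one scale. We allow a stationary correction $\Psi\in C^1(\{y\ge0\})\cap C^2(\{y>0\})$, extended evenly in $y$. It is needed only for Theorem~\ref{thm3}, and is zero in the proof of Theorem~\ref{thm1}. The hypothesis is
\be\label{H}
\begin{cases}
\|d-y\|_{C^2(B_1)}\le\nu,\qquad|\cE[d]|+|\Psi|+|\nabla\Psi|\le M\quad\text{in }B_1,\\[1mm]
\bigl|U'(d)^p\cE[d]+\Delta\Psi+by^{-1}\Psi_y\bigr|\le M\nu y^{-4}\quad\text{in }B_1\cap\{y\ge\nu^{1/5}\}.
\end{cases}
\ee
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

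\begin{lem}\label{lemstep}
Given $K\ge1$, there are $C,\nu_0>0$ with the following property. Let $0<M\le\nu\le\nu_0$ and assume \eqref{H}. Suppose that, after a translation in time, $u$ is defined on $Q_1\cap\{d\ge0\}$ and $|w|\le KM$ there. Put
\[
f=\chi(\nu^{-1/5}y)(w-\Psi),\qquad V=Tf.
\]
Then $\|V\|_{C^1(Q_{1/4})}\le CM$ and
\be\label{step1}
|w-\Psi-V|\le CM\nu^\sigma\quad\text{in }Q_{1/4}\cap\{d\ge\nu^\sigma\}.
\ee
In $Q_{1/8}$ we have
\be\label{step2}
|w|\le|V+\Psi|+CM\nu^\omega\ \text{ if }d\ge0,\qquad|A-V-\Psi|\le CM\nu^\omega\ \text{ if }d=0,
\ee
and the boundary points with $V+\Psi+CM\nu^\omega<0$ are regular.
\end{lem}

\begin{proof}
Let $h=\nu^{1/5}$ and $W=U(d)$, and consider a point of $Q_{1/2}$ with $y\ge h$. In the cylinder of radius $y/4$ around it we have $u\le Cy^\alpha$. By (P3), $|\nabla u|\le Cy^{-\beta}$ in the cylinder of radius $y/8$. The equation
\[
w_t-\Delta w=|\nabla u|^p-|\nabla W|^p+U'(d)^p\cE[d]
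\]
is therefore a linear equation for $w$, with drift $O(1/y)$ and source $O(My^{-1-\beta})$. Interior estimates give $|\nabla w|\le CM/y$. Next,
\[
p|\nabla W|^{p-2}\nabla W=\frac bd|\nabla d|^{p-2}\nabla d=\frac by\,e_n+O(\nu y^{-2}).
\]
Taylor's formula yields
\[
|\nabla u|^p-|\nabla W|^p-\frac byw_y=O\bigl(M\nu y^{-3}+y^{-\alpha}M^2y^{-2}\bigr)=O(M\nu y^{-3}).
\]
With \eqref{H}, we obtain $|L(w-\Psi)|\le CM\nu y^{-4}$. Consequently
\[
|Lf|\le CMh^{-2}\mathbf 1_{\{y\le2h\}}+CM\nu^{1/5}.
\]
If $d\ge\nu^\sigma$, then $y\ge\nu^{1/10}$, so $(h/y)^\beta\le\nu^\sigma$ and $f=w-\Psi$. Lemma~\ref{lemT} now gives \eqref{step1} and the bound on $V$. The other assertions follow from \eqref{step1} and Corollary~\ref{corlayer} with $Y=V+\Psi$.
\end{proof}

Until the end of Section~\ref{sec4}, we fix times $0<s_1<\dots<s_\ell$ and integers $\gamma_i\ge2$, and put
\[
\gamma=\max_i\gamma_i,\qquad\varrho_i=|z|+|t-s_i|^{1/2},\qquad\varpi(z,t)=\min\bigl(1,\min_i\varrho_i^{\gamma_i+\omega}\bigr).
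\]
We also fix a polynomial $g(z,t)$, considered for $t\ge0$, such that
\be\label{hypg}
g(\cdot,0)\le-3,\qquad g\to-\infty\ \text{ as }|z|+t\to\infty,\qquad g=O(\varrho_i^{\gamma_i})\ \text{ near }(0,s_i).
\ee
Let $J_iV$ be the vector of derivatives of order at most $\gamma_i$ of the trace of $V$ at $(0,s_i)$, and let $J=(J_1,\dots,J_\ell)$, with values in $\R^{N_0}$.

\begin{lem}\label{lemmodel}
(i) There are $v_1,\dots,v_{N_0}\in\mathcal V$ such that $J(\sum\theta_\iota v_\iota)=\theta$ for all $\theta\in\R^{N_0}$.

(ii) For each $\eta_0\in(0,\frac12)$ there is $v\in\R+\mathcal V$, with trace $\hat g$, such that $Jv=J\mathcal Xg$,
\[
|\hat g-g|\le\tfrac12\eta_0\varpi\ \text{ on }\{g\ge-1\},\qquad\hat g\le-\tfrac12\ \text{ on }\{g<-1\},
\]
and $v\le-2$ outside $B_{R_0}\times[0,R_0)$ for some $R_0>0$.
\end{lem}

\begin{proof}
(i) By Hermite interpolation and \eqref{ext}, $J$ maps the $L$-caloric polynomials onto $\R^{N_0}$. Cutting off their initial values far away shows that $J\mathcal V$ is dense in $\R^{N_0}$. Being a subspace, it equals $\R^{N_0}$.

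(ii) Take $2j>\deg g$. At $t=0$, $\mathcal X(t^j)$ is a positive multiple of $y^{2j}$. So for large $a$, the function $V^*=\mathcal X(|z|^{2j}+at^j)$ is a positive definite form of degree $2j$ in $x$ at $t=0$. For $\varsigma>0$, the solution $V=\mathcal Xg-\varsigma V^*$ thus satisfies $V(x,0)\to-\infty$ as $|x|\to\infty$, and its trace is at most $g$.

Take a smooth $\Theta$ with $s_+\le\Theta(s)\le s_++1$ and $\Theta(s)=s_+$ for $|s|\ge1$. For $K\ge5$, let $v^K\in\R+\mathcal V$ have initial value $\Theta(V(\cdot,0)+K)-K$. This is at most $\max(V(\cdot,0),-5)+1$. Hence $v^K\le-3$ outside a compact subset of $\R^n\times[0,\infty)$ that does not depend on $K$. As $K\to\infty$, $v^K\to V$ locally uniformly for $t\ge0$, and in $C^\infty_{\rm loc}$ for $t>0$.

The set $\{g\ge-1\}$ is compact and does not meet $\{t=0\}$. Choose $\varsigma$ small and then $K$ large. The trace of $v^K$ is then as close to $g$ as we wish in $C^{\gamma+1}$ near this set, and at most $-\frac34$ off it. By (i), a small correction achieves $Jv=J\mathcal Xg$. Taylor's formula at the points $(0,s_i)$ gives the bound by $\frac12\eta_0\varpi$.
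\end{proof}

\section{Solutions with prescribed boundary behavior}\label{sec4}

Let $\eps\in(0,1)$ and $R=\eps^{-2}$. We call $(D,d,\Psi)$ \emph{$\eps$-admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] In $\{0\le d\le3R\}$ we have $\frac12\le|\nabla d|\le2$ and $|\cE[d]|+|D^2d|\le\eps^5$. In $B_R$ we have $|d-y|+|\nabla d-e_n|+|\Psi|\le\eps^5$.
\item[(A2)] For each $r\in(0,1]$, the functions $d_r$ and $\Psi_r=r^{-\alpha}\Psi(r\,\cdot)$ satisfy \eqref{H} with $\nu=\eps r$ and $M=\eps r^{\gamma-\alpha}$.
\end{itemize}
Condition (A2) implies $0\in\partial D$. It remains true when $\gamma$ is replaced by any $\gamma_i$. The following proposition is the core of the paper.

\begin{proposition}\label{prop}
Assume \eqref{hypg} and let $\eta_0\in(0,\frac12)$. For all small enough $\eps$ and every $\eps$-admissible $(D,d,\Psi)$, there is $\phi\in C_c^\infty(D)$, $\phi\ge0$, with the following properties. Let
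\[
\cG=\{(x,t)\in\partial D\times(0,\infty);\ |x|<R,\ g(z,t)\ge-1\}.
\]

(i) On $\cG$ we have
\[
|A(x,t)-\eps g(z,t)-\Psi(z,0)|\le\eta_0\eps\varpi(z,t),
\]
and $(x,t)$ is regular if $\eps g(z,t)+\Psi(z,0)+\eta_0\eps\varpi(z,t)<0$.

(ii) Every other point of $\partial D\times(0,\infty)$ is regular and satisfies $A\le-\eps/4$.
\end{proposition}

\begin{proof}
Let $v$, $v_\iota$, $R_0$ be given by Lemma~\ref{lemmodel}. Note that $s_\ell<R_0$. For $|\theta|\le\eps^{\omega/2}$ put $v^\theta=v+\sum\theta_\iota v_\iota$. Constants may depend on $g$, $v$ and the $v_\iota$, but not on $\eps$, $\theta$ or the triple.

\step{1}{Initial data.}
Fix a concave nondecreasing function $G_1\le U$, smooth on $(0,\infty)$, equal to $U$ on $[0,1]$ and constant on $[2,\infty)$. Put $G(s)=R^\alpha G_1(s/R)$ and $F_\theta=G(d)+\eps v^\theta(\cdot,0)$. By (A1) and Lemma~\ref{lemmodel}, $F_\theta\le-\eps/4$ on $\partial D$. Extend $(F_\theta-\eps^2)_+$ by zero outside $D$, and mollify it with a small radius independent of $\theta$. We obtain $\phi_\theta\in C_c^\infty(D)$, $\phi_\theta\ge0$, continuous in $\theta$ for the supremum norm, with
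\be\label{data}
F_\theta-2\eps^2\le\phi_\theta\le(F_\theta)_+.
\ee
Let $u$ be the corresponding solution.

\step{2}{Estimates at unit scale.}
Define $k>0$ by $U(k)=\eps(1+\sup|v|)$, so that $k\le C\eps^{1/\alpha}\le\eps$. For $t\le R_0+1$ consider
\[
u_\pm=G(s)\mp\eta G_1(s)+\eps v^\theta\pm\eta(C_2t+C_3),\qquad\eta=C_1\eps^2,\quad C_3=2+\sup G_1.
\]
Here $C_1\ge1$, $s=d+k$ for $u_+$, and $s=d-\kappa$ for $u_-$, with $0<\kappa\le\eps$. Let $\xi=\nabla(G(s)\mp\eta G_1(s))$. Since $Lv^\theta=0$,
\[
\cP u_\pm=\cP\bigl(G(s)\mp\eta G_1(s)\bigr)\pm C_2\eta+\mathcal R,\qquad
\mathcal R=\frac{\eps b}yv^\theta_y-|\xi+\eps\nabla v^\theta|^p+|\xi|^p.
\]

We claim that $|\mathcal R|\le C\eps^2(1+1/s)$, with $C$ independent of $C_1$ once $\eps$ is small. For $|x|\le R/2$, (A1) gives
\[
p|\xi|^{p-2}\xi=\frac bs\bigl(e_n+O(\eta)\bigr),\qquad s-y=O(\eps).
\]
As $v_y^\theta/y$ is bounded, the terms of $\mathcal R$ that are linear in $\nabla v^\theta$ add up to $O(\eps^2/s)$. The Taylor remainder is $O(\eps^2(1+1/s))$. For $|x|\ge R/2$, the claim follows from $|\nabla v^\theta|+|v^\theta_y/y|\le C/R$.

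For $s\le1$, \eqref{PU} and (A1) give
\[
\pm\cP\bigl(G(s)\mp\eta G_1(s)\bigr)\ge(c\eta-C\eps^5)s^{-1-\beta}.
\]
For $s\ge1$ the left side is $O(\eta)$. Indeed $\cP(G(s))$ is $O(\eps^5)$ for $1\le s\le R$, is $O(R^{-1-\beta}+\eps^5)$ for $R\le s\le2R$, and vanishes for $s\ge2R$. Choosing $C_1$ and $C_2$ large, we get $\pm\cP u_\pm>0$.

We have $u_+\ge0$ by the choice of $k$, and $u_-\le\phi_\theta\le u_+$ at $t=0$ by \eqref{data}. Apply (P2) and Lemma~\ref{lemshift}, and let $\kappa\to0$. This gives
\be\label{outer0}
G(d)+\eps v^\theta-C\eps^2\le u\le G(d+k)+\eps v^\theta+C\eps^2\quad\text{in }D\times[0,R_0+1].
\ee
Now $U(d+k)-U(d)\le\min(U(k),kU'(d))$, and $kU'(\eps^\sigma)\le C\eps^{1+\sigma}$ because $1/\alpha\ge1+\beta$. So for $t\le R_0+1$,
\be\label{outer}
|w|\le C\eps\ \text{ if }0\le d\le2,\qquad|w-\eps v^\theta|\le C\eps^{1+\sigma}\ \text{ if }\eps^\sigma\le d\le2.
\ee
We apply Corollary~\ref{corlayer} with $M=\nu=\eps$ and $Y=\eps v^\theta$. On $\partial D\times(0,R_0+1]$ we obtain
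\be\label{outerA}
A\le\eps v^\theta+C\eps^{1+\omega},\qquad\text{and}\qquad A\ge\eps v^\theta-C\eps^{1+\omega}\ \text{ if }t\ge\eps^\sigma,
\ee
with regularity wherever the upper bound is negative. (At $t=R_0+1$ only earlier times are used for these bounds; regularity there also follows from Step 3.) Since $|y|\le\eps^5$ on $\partial D\cap B_R$, Lemma~\ref{lemmodel} yields (ii) for $t<R_0+1$.

\step{3}{Large times.}
By \eqref{outer0}, $u(\cdot,R_0)\le G(d+k)-\eps$. Let $\eta'=C\eps^5$ with $C$ large. By \eqref{PU} and (A1),
\[
Z=(1-\eta')U(d+k)+\eta'U(2R+k)-\eps
\]
is a stationary supersolution in $\{0<d<2R\}$. It is nonnegative and dominates $u(\cdot,R_0)$. On $\{d=2R\}$ we have $Z\ge\sup G-\eps\ge u$ for $t\ge R_0$, by (P1). Hence $u\le Z$ for $t\ge R_0$.

Since $\eta'U(2R+k)\le\eps^2$, it follows that $w\le C\eps$ for $d\le2$, and that $w\le-\eps/2$ for $d=\eps^\sigma$. Corollary~\ref{corlayer} with $Y=-\eps/2$ gives (ii) for $t\ge R_0+1$.

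\step{4}{Choice of the parameter.}
Fix $r_0\in(0,1]$ such that $4r_0^2$ is less than $s_1$ and all the gaps $s_{i+1}-s_i$. Let
\[
r_j=8^{-j}r_0,\qquad\nu_j=\eps r_j,\qquad Q^i(r)=Q_r+(0,s_i).
\]
Rescale by $r_j$ around $(0,s_i)$, form the function $V=Tf$ of Lemma~\ref{lemstep} with $\nu=\nu_j$, and scale back. This definition requires no bound on $w$. It gives an $L$-caloric function $V_{i,j}$ on $Q^i(r_j/4)$. Put $V_{i,-1}=\eps v^\theta$ and
\[
Z_{i,j}=V_{i,j}-V_{i,j-1},\qquad
N_{i,j}=\frac{\|Z_{i,j}(r_j\,\cdot,\,s_i+r_j^2\,\cdot)\|_{C^{\gamma_i+1}(Q_{1/4})}}{\eps r_j^{\gamma_i}\nu_j^\omega},\qquad
c_{i,j}=\frac1{\max(1,N_{i,j})}.
\]
By (P1) and Lemma~\ref{lemT}(a), these objects depend continuously on $\theta$. For $m\le\gamma_i$, the components of order $m$ of $c_{i,j}J_iZ_{i,j}$ are bounded by
\be\label{jet}
\eps^{1+\omega}r_j^{\gamma_i+\omega-m}.
\ee
Therefore the map
\[
\theta\longmapsto-\eps^{-1}\Bigl(\sum_{j\ge0}c_{i,j}J_iZ_{i,j}\Bigr)_{1\le i\le\ell}
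\]
is continuous on the ball $|\theta|\le\eps^{\omega/2}$, and its values are $O(\eps^\omega)$. By Brouwer's theorem it has a fixed point. We fix such a $\theta$, so that $|\theta|\le C\eps^\omega$, and we set $\phi=\phi_\theta$.

\step{5}{Induction on scales.}
Fix $i$ and omit it from $V_{i,j}$, $Z_{i,j}$, $N_{i,j}$, $c_{i,j}$. We first show that
\be\label{Vj}
c_0=\dots=c_j=1\quad\Longrightarrow\quad|V_j-\eps v|\le C\eps^{1+\omega}r_j^{\gamma_i+\omega}\ \text{ in }Q^i(r_j/4).
\ee
We have $V_j-\eps v=\eps\sum\theta_\iota v_\iota+\sum_{l\le j}Z_l$. If $c_0=\dots=c_j=1$, the fixed point equation gives
\[
J_i(V_j-\eps v)=-\sum_{l>j}c_lJ_iZ_l.
\]
By \eqref{jet} and \eqref{ext}, the Taylor polynomial of degree $\gamma_i$ of $V_j-\eps v$ at $(0,s_i)$ satisfies the bound in \eqref{Vj}. As $N_l\le1$ for $l\le j$, the Taylor remainder in $Q^i(r_j/4)$ is at most
\[
C\eps|\theta|r_j^{\gamma_i+1}+C\eps^{1+\omega}\sum_{l\le j}r_l^{\gamma_i+\omega}(r_j/r_l)^{\gamma_i+1}\le C\eps^{1+\omega}r_j^{\gamma_i+\omega}.
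\]
This proves \eqref{Vj}. Moreover, $Jv=J\mathcal Xg$ and \eqref{hypg} give $|v|\le Cr^{\gamma_i}$ in $Q^i(r)$ for $r\le r_0$, and (A2) gives $|\Psi|\le\eps r^{\gamma_i}$ in $B_r$. So the hypothesis of \eqref{Vj} also implies
\be\label{Vj2}
|V_j+\Psi|\le C_*\eps r_{j+1}^{\gamma_i}\quad\text{in }Q^i(r_{j+1}),
\ee
with $C_*$ independent of $j$ and $\eps$.

Choose $K\ge C_*+1$ such that $|w|\le K\eps r_0^{\gamma_i}$ in $Q^i(r_0)\cap\{d\ge0\}$, which is possible by \eqref{outer}. We claim that, for small $\eps$ and all $j\ge0$,
\be\label{ind}
|w|\le K\eps r_j^{\gamma_i}\ \text{ in }Q^i(r_j)\cap\{d\ge0\},\qquad c_0=\dots=c_j=1.
\ee
Let $f_j$ be the function $f$ used at scale $r_j$, written in the original variables. By Lemma~\ref{lemT}(b), $Z_j$ is obtained by applying $T$, at that scale, to $f_j-V_{j-1}$.

For $j=0$, \eqref{outer} and (A1) show that $f_0-\eps v^\theta$ is $O(\eps^{1+\sigma})$ for $y\ge2\eps^\sigma$, and $O(\eps)$ elsewhere. Hence $N_0\le C\eps^{\sigma-\omega}\le1$ by Lemma~\ref{lemT}(a).

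Assume \eqref{ind} for some $j$. Then Lemma~\ref{lemstep} applies at scale $r_j$, with $\nu=\nu_j$ and $M=\eps r_j^{\gamma_i-\alpha}\le\nu_j$. By \eqref{step2} and \eqref{Vj2},
\[
|w|\le(C_*+C_K\eps^\omega)\eps r_{j+1}^{\gamma_i}\le K\eps r_{j+1}^{\gamma_i}\quad\text{in }Q^i(r_{j+1})\cap\{d\ge0\}.
\]
By \eqref{step1}, $|f_{j+1}-V_j|\le C_K\eps r_j^{\gamma_i}\nu_j^\sigma$ in $Q^i(r_{j+1}/2)\cap\{y\ge2\nu_j^\sigma r_j\}$. The rest of the upper half of this cylinder has relative measure $O(\nu_j^\sigma)$, and there $|f_{j+1}-V_j|\le C_K\eps r_j^{\gamma_i}$. Lemma~\ref{lemT}(a) gives $N_{j+1}\le C_K\nu_j^{\sigma-\omega}\le1$. This proves \eqref{ind}.

\step{6}{Conclusion.}
Consider a boundary point in $Q^i(r_{j+1})\setminus Q^i(r_{j+2})$. By (A2) we have $|y|\le\eps r_j^2$, so $\varpi\ge cr_j^{\gamma_i+\omega}$. Replacing $y$ by $0$ changes $\eps v+\Psi$ by $O(\eps^2r_j^{\gamma_i+1})$. Hence \eqref{step2} and \eqref{Vj} give
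\be\label{final}
|A(x,t)-\eps\hat g(z,t)-\Psi(z,0)|\le C\eps^{1+\omega}\varpi(z,t),
\ee
with regularity when the resulting upper bound for $A$ is negative. Letting $j\to\infty$ in \eqref{step2} and \eqref{Vj} gives $A(0,s_i)=0$, so \eqref{final} holds at $(0,s_i)$ too.

On the rest of $\cG$, the quantities $\varpi$ and $t$ are bounded below, and $t<R_0$. There the same conclusions follow from \eqref{outerA}, (A1) and $|\theta|\le C\eps^\omega$. Since $|\hat g-g|\le\frac12\eta_0\varpi$ on $\cG$, we obtain (i) for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

\step{1}{The domain.}
We may assume that $x_0=0$ and that the inner normal at $0$ is $e_n$. Let $d_\Omega$ be given by Lemma~\ref{lemd} with $N=\gamma+1$, and put
\[
D=\lambda^{-1}\Omega,\qquad d^0(x)=\lambda^{-1}d_\Omega(\lambda x).
\]
For fixed $\eps$ and small $\lambda$, the triple $(D,d^0,0)$ is $\eps$-admissible, even with all the small upper bounds in (A1) and (A2) halved. Indeed, on the sets occurring in (A1),
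\[
|D^2d^0|\le C\lambda,\qquad|\cE[d^0]|\le C|\lambda d^0|^{\gamma+1},
\]
and $d^0(0)=0$, $\nabla d^0(0)=e_n$. This gives (A1). It also gives $\|d_r^0-y\|_{C^2(B_1)}\le C\lambda r$ and $|\cE[d^0_r]|\le C(\lambda r)^{\gamma+1}$ in $B_1$, which imply (A2). By rescaling, it suffices to prove the theorem in $D$, with the times $s_i$.

\step{2}{The polynomial.}
The type changes an even number of times, so $\sum m_i$ is even. Let
\[
q(t)=-a\prod_i(t-s_i)^{m_i},\qquad
g(z,t)=q(t)-\sum_i|z|^{2m_i}\prod_{j\ne i}(t-s_j)^{2m_j},
\]
with $a>0$ chosen so that $q(0)=-3$. Then $q$ is positive on the intervals meant to be of type L, and negative on the others. Also $g$ satisfies \eqref{hypg} with $\gamma_i=2m_i$. We have $g(0,t)=q(t)$ and $g<q$ for $z\ne0$, while $q-g\ge c|z|^{2m_i}$ near $(0,s_i)$. On the compact set $\{g\ge-1\}$ it follows that
\[
\varpi(z,t)\le C\bigl(\varpi(0,t)+q-g\bigr),\qquad\varpi(0,t)\le C|q(t)|,
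\]
for some $C\ge1$. Moreover $\varpi(0,t)=o(|q(t)|)$ as $t\to s_i$.

\step{3}{Conclusion.}
Apply Proposition~\ref{prop} with $\eta_0=1/(4C^2)$. On $\cG$ we get
\[
\frac A\eps\le g+\eta_0\varpi\le q(t)+C\eta_0\varpi(0,t)-\frac{q-g}2\le q+\frac{|q|}2-\frac{q-g}2.
\]
Thus all boundary points are regular at the times where $q<0$. At $t=s_i$, all boundary points other than $0$ are regular. Furthermore,
\[
|A(0,t)-\eps q(t)|\le\eta_0\eps\varpi(0,t)\le\tfrac12\eps|q(t)|\quad\text{whenever }q(t)\ge-1.
\]
So $u(0,t)>0$ when $q(t)>0$, and $A(0,s_i)=0$. This proves (i) and (ii).

The last two displays and Proposition~\ref{prop}(ii) also give $\max_{\partial D}A(\cdot,t)\sim\eps q(t)$ as $t\to s_i$. By the definition of $A$, this is (iii). \qed

\section{Proof of Theorem~\ref{thm2}}

We may assume $\phi\not\equiv0$. Let $u_\mu$ be the solution with initial data $\mu\phi$. For $a\ge1$, the function $a^{-1}u_{a\mu}$ is a nonnegative supersolution. So (P2) gives
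\be\label{homog}
u_{a\mu}\ge a\,u_\mu,\qquad a\ge1.
\ee

\begin{lem}\label{lemtime}
Let $0<\mu_0<\mu_1$ and $t_*>0$. There are $C,h_0>0$ such that
\[
u_\mu(\cdot,t+h)\le u_{\mu e^{C|h|}}(\cdot,t)\qquad\text{for }\mu\in[\mu_0,\mu_1],\ t\ge t_*,\ |h|\le h_0.
\]
\end{lem}

\begin{proof}
By local theory, there is $t_0\in(0,t_*)$ such that the solutions $u_\mu$ with $\mu\le\mu_1$ are classical on $(0,2t_0]$, with uniformly bounded gradients. The derivative $\partial_tu_\mu$ solves a linear equation with bounded drift and zero boundary values. Hence $|\partial_tu_\mu|\le C\delta$ on $[t_0/2,3t_0/2]$. On this interval Hopf's lemma gives $u_\mu\ge\mu_0e^{t\Delta}\phi\ge c\delta$. Therefore, for $|h|\le t_0/2$, \eqref{homog} yields
\[
u_\mu(\cdot,t_0+h)\le e^{C|h|}u_\mu(\cdot,t_0)\le u_{\mu e^{C|h|}}(\cdot,t_0).
\]
By (P2), this inequality persists at later times.
\end{proof}

The next lemma uses two more known results. First, for each $\tau>0$, a viscosity solution satisfies $|u_t|\le C$ and $|\nabla u|\le C\delta^{-\beta}$ in $\Omega\times[\tau,\infty)$ \cite[Lemma 10.1, Theorem 3.1]{PS2}; see also \cite[Remark 3.1]{FPS}. Second, let $v$ be $C^2$ in $\{y>0\}$, continuous up to $\{y=0\}$ and zero there. If $-\Delta v=|\nabla v|^p$, then $v=0$ or $v=U(y+k)-U(k)$ for some $k\ge0$ \cite[Theorem 1.1]{FPS}.

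\begin{lem}\label{lemstrict}
If $u_\mu(\cdot,t_0)=0$ on $\partial\Omega$ and $0<\mu'<\mu$, then $t_0>0$ is of type C for $u_{\mu'}$.
\end{lem}

\begin{proof}
We first show, by the blow-up argument of \cite{FPS}, that
\be\label{sharp}
\limsup_{\delta(x)\to0}\frac{u_\mu(x,t_0)}{U(\delta(x))}\le1.
\ee
Otherwise the quotient exceeds some $a>1$ at points $x_j$ with $\delta(x_j)\to0$. Rescale by $\delta(x_j)$ around time $t_0$ and the projection of $x_j$ on $\partial\Omega$, and rotate the normal to $e_n$. By the bounds just quoted and interior estimates, a subsequence converges to a stationary solution $v$ in the half-space. It satisfies $0\le v\le Cy^\alpha$ and $v(e_n)\ge aU(1)$, contrary to the classification.

Take $\mu''\in(\mu',\mu)$. For $t$ near $t_0$, Lemma~\ref{lemtime} and \eqref{homog} give
\[
u_{\mu'}(\cdot,t)\le u_{\mu''}(\cdot,t_0)\le\frac{\mu''}\mu\,u_\mu(\cdot,t_0).
\]
Let $d$ be as in Lemma~\ref{lemd}. By \eqref{sharp}, there is $\vartheta<1$ such that $u_{\mu'}\le\vartheta U(d)$ near $\partial\Omega\times\{t_0\}$. This inequality is invariant under rescaling.

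Fix $M=\nu\le\nu_0$ so small that $(1-\vartheta)U(\nu^\sigma)\ge M$ and $C\nu^\omega<1$, where $C,\nu_0$ are the constants of Lemma~\ref{lemlayer} for $K=1$. After rescaling by a small enough factor, \eqref{geo} holds. Lemma~\ref{lemlayer}(i) then applies with $m=-M$ at all points near $\partial\Omega\times\{t_0\}$, and $\overline m<0$. So every point of this set is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Define
\[
\Lambda(t)=\sup\{\mu\ge0;\ u_\mu(\cdot,t)=0\text{ on }\partial\Omega\}\in[0,\infty].
\]
For $u_\mu$, the time $t$ is of type L if $\mu>\Lambda(t)$. It is of type C if $\mu<\Lambda(t)$, by Lemma~\ref{lemstrict}.

Fix $0<\mu_0<\mu_1$. Choose $t_*>0$ such that all $u_\mu$ with $\mu\le\mu_1$ are classical on $(0,2t_*)$, and put $f=\min(\mu_1,\max(\mu_0,\Lambda))$. Let $t\ge t_*$ and $|h|\le h_0$. If $f(t+h)<\mu\le\mu_1$, then $u_\mu$ has LBC at time $t+h$. By Lemma~\ref{lemtime}, $u_{\mu e^{C|h|}}$ has LBC at time $t$. It follows that $f(t)\le e^{C|h|}f(t+h)$, which is also true if $f(t+h)=\mu_1$. Hence $f$ is Lipschitz on $[t_*,\infty)$.

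By the area formula, almost every $\mu\in(\mu_0,\mu_1)$ has the following property: the set $\{f=\mu\}$ is finite in each bounded interval, and $f'$ exists and is nonzero at each of its points. For such $\mu$, the transition times of $u_\mu$ belong to this set, and the type changes at each of them. They are bounded because $u_\mu$ is eventually classical \cite{PZ}. Since $\mu_0$ and $\mu_1$ are arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

Let $\gamma\ge k$ be a multiple of $4$, and put $\zeta=\gamma+\frac\omega2+\mathrm i\in\mathbb C$.

\step{1}{An oscillating stationary solution of $L$.}
In terms of the Gauss hypergeometric function, let
\[
\Phi(z,y)=y^\zeta\,{}_2F_1\Bigl(-\frac\zeta2,-\frac{\zeta+\beta}2;\frac{n-1}2;-\frac{|z|^2}{y^2}\Bigr),\qquad y>0.
\]
This function is analytic and homogeneous of degree $\zeta$. Comparing coefficients in its series shows that $\Delta\Phi+by^{-1}\Phi_y=0$. For $y<|z|$, the connection formula \cite[15.3.7]{AbS} gives
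\[
\Phi=A_1|z|^\zeta F_1(y^2/|z|^2)+A_2|z|^{\zeta+\beta}y^{-\beta}F_2(y^2/|z|^2),
\]
where $F_1,F_2$ are analytic and $F_1(0)=F_2(0)=1$. The constants $A_1,A_2$ are quotients of values of the Gamma function. They are finite and nonzero because $\beta/2\notin\mathbb Z$ and $\zeta\notin\R$. Define
\[
h(z)=-\beta^{-\beta}\operatorname{Re}\bigl(A_1^{-1}A_2|z|^{\zeta+\beta}\bigr),\qquad
\psi=\operatorname{Re}(A_1^{-1}\Phi)+U'(y)h(z).
\]
Then $h\in C^\gamma(\R^{n-1})$, and $h$ is smooth for $z\ne0$. The terms of order $y^{-\beta}$ in $\psi$ cancel, so $\psi\in C^1(\{y\ge0\})$. Since $LU'(y)=0$, we have
\be\label{psi}
\Delta\psi+\frac by\psi_y=U'(y)\Delta h,\qquad\psi(z,0)=|z|^{\gamma+\omega/2}\cos(\log|z|).
\ee
By homogeneity, the functions $h_r=r^{-\gamma-\omega/2-\beta}h(r\,\cdot)$ and $\psi_r=r^{-\gamma-\omega/2}\psi(r\,\cdot)$ are bounded in $C^2(B_1)$ and $C^1(\overline B_1\cap\{y\ge0\})$ respectively, uniformly in $r$. They also satisfy the first identity in \eqref{psi}.

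\step{2}{The domain.}
We use Proposition~\ref{prop} with $\ell=1$, $s_1=1$, $\gamma_1=\gamma$ and
\[
g(z,t)=-3(t-1-|z|^2)^{\gamma/2}-|z|^{2\gamma},\qquad\eta_0=3^{-\gamma/2}.
\]
Condition \eqref{hypg} holds. Fix a suitable $\eps$, and then $\lambda$ and $d^0$ as in Step 1 of Section~\ref{sec5}. Take $\chi_0\in C_c^\infty(B_3)$ with $\chi_0=1$ on $B_2$, and put
\[
d=d^0-\kappa\chi_0(x)h(z),\qquad D_\kappa=\{d>0\},\qquad\Psi=\kappa\psi.
\]
As $\kappa\downarrow0$, the domains $\Omega'=\lambda D_\kappa$ converge to $\Omega$ in $C^\gamma$. Their boundaries are smooth except at $x_0$.

We claim that $(D_\kappa,d,\Psi)$ is $\eps$-admissible for small $\kappa$. Condition (A1) is clear. For (A2), we have in $B_1$
\[
d_r=d^0_r-\kappa_rh_r,\qquad\Psi_r=\kappa_r\psi_r,\qquad
\kappa_r=\kappa r^{\gamma+\omega/2-\alpha}\le\frac\kappa\eps M\le\frac\kappa\eps\nu.
\]
This gives the first line of \eqref{H}. For the second line, write $U'(d)^p\cE[d]=F(d,\nabla d,\Delta d)$, where
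\[
F(s,\xi,a)=U'(s)a+U'(s)^p\bigl(|\xi|^p-|\xi|^2\bigr).
\]
As $h_r$ does not depend on $y$, the differential of $F$ at $(y,e_n,0)$ maps $(h_r,\nabla h_r,\Delta h_r)$ to $U'(y)\Delta h_r$. For $y\ge\nu^{1/5}$, the second derivatives of $F$ are $O(y^{-4})$ within distance $C\nu$ of $(y,e_n,0)$. Hence
\[
U'(d_r)^p\cE[d_r]=U'(d^0_r)^p\cE[d^0_r]-\kappa_rU'(y)\Delta h_r+O(\kappa_r\nu y^{-4}).
\]
By \eqref{psi}, the middle term cancels $\Delta\Psi_r+by^{-1}\partial_y\Psi_r$. The first term is at most $\frac12M\nu y^{-4}$ in absolute value, by the choice of $\lambda$, and so is the last one for small $\kappa$. This proves the claim.

We also take $\kappa$ so small that $|\Psi(z,0)|\le\eta_0\eps|z|^\gamma$ on $\cG$. Let $\phi$ be given by Proposition~\ref{prop}.

\step{3}{The oscillations.}
Write $\varrho=\varrho_1$, and note that $\varpi\le\min(\varrho^\gamma,\varrho^{\gamma+\omega})$. At a point of $\cG$ where
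\be\label{away}
|t-1-|z|^2|\ge\varrho^2/3>0,
\ee
we have $g\le-3\eta_0\varrho^\gamma$. Then $\eps g+\Psi(z,0)+\eta_0\eps\varpi<0$, and the point is regular. Condition \eqref{away} holds for all $t<1$, while $A(0,1)=0$. Therefore $T(\phi)=1$.

Let $\rho_j=e^{-j\pi}$ and $\tau_j=1+\rho_j^2$, with $j$ large. If $j$ is even, take a point $x\in\partial D_\kappa$ near $0$ with $|z|=\rho_j$. By \eqref{psi} and Proposition~\ref{prop}(i),
\[
A(x,\tau_j)\ge\kappa\rho_j^{\gamma+\omega/2}-C\rho_j^{\gamma+\omega}>0.
\]
So $\tau_j$ is of type L.

Now let $j$ be odd, and let $(x,\tau_j)\in\cG$. If $|z|\notin[\rho_j/2,2\rho_j]$, then \eqref{away} holds. Otherwise $\cos(\log|z|)\le-\cos(\log2)<0$, and since $g\le0$,
\[
\eps g+\Psi(z,0)+\eta_0\eps\varpi\le-c\kappa\rho_j^{\gamma+\omega/2}+C\rho_j^{\gamma+\omega}<0.
\]
In both cases the point is regular. So are the points outside $\cG$, by Proposition~\ref{prop}(ii). Hence $\tau_j$ is of type C. Scaling back to $\Omega'$ completes the proof. \qed

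\end{document}
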